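\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\hcal}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of regularity for oblique transmission problems]{A short proof of piecewise $C^{1,\alpha}$ regularity for fully nonlinear oblique transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erneta's theorem that solutions to fully nonlinear oblique transmission problems with variable coefficients are $C^{1,\alpha}$ up to a flat interface, from either side.
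The proof consists of one blow-up and a Liouville theorem.
It needs no existence theory for transmission problems, no boundary regularity, and no second derivative estimates.
It also applies to all viscosity solutions, whereas the original result was limited to a special class of them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a transmission problem, two different media occupy adjacent regions.
Each region has its own elliptic equation, and a relation between the first derivatives on the common interface ties the two together.
The gradient of a solution usually jumps there, so the natural question is whether it is continuous from each side.

\medskip

Erneta~\cite{E1,E2} recently studied this question when the relation is a nonlinear function of both full gradients.
The main theorem of~\cite{E2} is a piecewise $C^{1,\alpha}$ estimate for variable coefficients, and its proof rests on the well-posedness theory of~\cite{E1}.
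Here we derive that theorem directly from three classical facts about equations with no interface.
No result of~\cite{E1,E2} is used.

\subsection{Main results}

Let $n \geq 2$ and $T = \{x_n = 0\}$, and write $B_R^{\pm} = B_R \cap \{\pm x_n > 0\}$ and $T_R = B_R \cap T$.
For $u \in C(B_1)$, with restrictions $u^{\pm}$ to $B_1^{\pm} \cup T_1$, the problem is
\begin{equation}
\label{eq:main}
\begin{cases}
F^{\pm}(D^2 u, x) = f^{\pm}(x) & \text{ in } B_1^{\pm},\\
G(\nabla u^{+}, \theta \nabla u^{-}, x) = g(x) & \text{ on } T_1.
\end{cases}
\end{equation}
We always assume that $0 \leq \theta \leq 1$ and that $F^{\pm}$ and $G$ have ellipticity constants $0 < \lambda \leq \Lambda$ and $\mu \geq 0$ (see Section~\ref{sec:tools}).
\emph{Universal} constants are those determined by $n$, $\lambda$, $\Lambda$, and $\mu$.

\medskip

The first statement, \cite[Theorem~1.3]{E2}, fixes the range of exponents.
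We obtain it together with the main theorem.

\begin{thm}[Constant coefficients]
\label{thm:const}
There are universal $0 < \overline{\alpha} < 1$ and $C > 0$ with the following property.
If $F^{\pm}$ and $G$ are independent of $x$, and $f^{\pm} = g = 0$, then every viscosity solution to~\eqref{eq:main} satisfies
\[
\|u^{\pm}\|_{C^{1,\overline{\alpha}}(\overline{B}^{\pm}_{1/2})}
\leq C \left( \|u\|_{L^{\infty}(B_1)} + |F^{+}(0)| + |F^{-}(0)| + |G(0,0)| \right).
\]
\end{thm}

For variable coefficients, we measure the dependence on $x$ by
\begin{equation}
\label{eq:coef}
\begin{split}
|F^{\pm}(M,x) - F^{\pm}(M,y)| &\leq \omega(|x-y|) \, (\kappa + \|M\|),\\
|G(\xi^{+},\xi^{-},x) - G(\xi^{+},\xi^{-},y)| &\leq K |x-y|^{\alpha} \, (\kappa + |\xi^{+}| + |\xi^{-}|),
\end{split}
\end{equation}
for $x,y$ in $B_1^{\pm} \cup T_1$ and in $T_1$, respectively.
Here $K, \kappa \geq 0$, and $\omega$ is nondecreasing with $\omega(0+) = 0$.
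The sources are measured in the Morrey norm
\[
\|f^{\pm}\|_{C^{\alpha-1}} = \sup_{B_r(x) \subset B_1} r^{-\alpha} \|f^{\pm}\|_{L^n(B_r(x) \cap B_1^{\pm})}.
\]

\begin{thm}[Variable coefficients]
\label{thm:main}
Let $\overline{\alpha}$ be any exponent for which Theorem~\ref{thm:const} holds, and let $0 < \alpha < \overline{\alpha}$.
Assume~\eqref{eq:coef} and $F^{\pm}(0,\cdot) = 0$.
Let $f^{\pm} \in C(B_1^{\pm} \cup T_1)$ and $g \in C^{\alpha}(\overline{T}_1)$, and let $u \in C(B_1)$ be a viscosity solution to~\eqref{eq:main}.

Then $u^{\pm}$ are locally $C^{1,\alpha}$ in $B_1^{\pm} \cup T_1$, the transmission condition holds classically, and
\begin{equation}
\label{eq:est}
\begin{split}
\|u^{\pm}\|_{C^{1,\alpha}(\overline{B}^{\pm}_{1/2})}
\leq C \big( & \|u\|_{L^{\infty}(B_1)} + \|G(0,0,\cdot)\|_{L^{\infty}(T_1)} + \kappa\\
& + \|f^{+}\|_{C^{\alpha-1}} + \|f^{-}\|_{C^{\alpha-1}} + \|g\|_{C^{\alpha}(\overline{T}_1)} \big),
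\end{split}
\end{equation}
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\mu$, $\alpha$, $\omega$, and $K$.
\end{thm}

\begin{rem}
This is \cite[Theorem~1.5]{E2} under weaker hypotheses.
There, $F^{\pm}$ and $f^{\pm}$ are H\"older continuous in $x$, and $u$ must be a \emph{viscosity* solution}, meaning that it passes the viscosity test for a larger family of functions.
The case of ordinary viscosity solutions was left open; see \cite[Remark~7.7]{E2}.
\end{rem}

\begin{rem}
The parameter $\kappa$ covers both usual ways of measuring the oscillation of an operator.
For $\kappa = 0$, \eqref{eq:est} is the estimate displayed in~\cite{E2}.
The proof in \cite[Section~7]{E2} works with $\kappa = 1$ and divides $u$ by a constant that is at least $1$, so it produces the same additive term as~\eqref{eq:est}, although the statement there omits it.
This term cannot be removed.
For instance, $u_j = j^{-1-\alpha} e^{-j|x_n|} \cos(j x_1)$ is harmonic in $B_1^{\pm}$ and satisfies the transmission condition with
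\[
G_j(\xi^{+},\xi^{-},x) = \xi_n^{+} - \xi_n^{-} + 2 j^{-\alpha} \cos(j x_1), \qquad g = 0, \qquad \theta = \kappa = 1, \qquad K = 4.
\]
Both $u_j$ and $G_j(0,0,\cdot)$ tend to zero uniformly, while $[\nabla u_j^{+}]_{C^{\alpha}(\overline{B}_{1/2}^{+})} \geq 2\pi^{-\alpha}$ for large $j$.
\end{rem}

We prove Theorem~\ref{thm:main} by showing that a failure of the estimate would produce an entire solution of a constant-coefficient problem that grows slowly but is not piecewise affine.
Three observations keep the argument short.

First, a source that is small in $L^n$ can be absorbed by a concave function that is smooth \emph{across} the interface (Lemma~\ref{lem:corr}).
Concavity makes its gradient small, so it barely affects the transmission condition.
This gives both compactness and stability, with ordinary test functions.

Second, the tangential sup-convolution of a solution is semiconvex in the \emph{normal} variable on each side of $T$.
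Its one-sided normal derivatives therefore exist, and comparing two solutions at the interface becomes a one-dimensional matter (Lemma~\ref{lem:diff}).

Third, an interior equation is itself a transmission problem across an artificial interface.
The same blow-up thus handles the points away from $T$.

\subsection{References and state of the art}

The viscosity theory of transmission problems began with De Silva-Ferrari-Salsa~\cite{DFS1,DFS2}, who treated flat interfaces and linear conditions on the normal derivatives.
For such conditions, Soria-Carro and Stinga~\cite{SS} allowed curved interfaces, and Hayashi-Takimoto~\cite{HT} recently obtained second order estimates for two nearby quasiconcave operators.

\medskip

The only proof of the variable-coefficient oblique theorem that we know is Erneta's.
It takes from~\cite{E1} an ABP estimate, a comparison principle, boundary barriers, and Perron's method for transmission problems.
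It then proves an interface Harnack inequality, Theorem~\ref{thm:const}, and equicontinuity up to the outer boundary, and it runs two successive approximation and iteration arguments.
The first of these, combined with the Evans-Krylov theorem, supplies the test functions for the second.
Of this chain we keep only a H\"older estimate and a lemma on differences of solutions, and we prove both.
In particular, we avoid the pointwise boundary regularity of Ma-Wang~\cite{MW}, on which the comparison principle of~\cite{E1} depends.

\medskip

Several of our ideas are borrowed.
Deducing estimates from Liouville theorems is the method of Simon~\cite{Si}, and we select the blow-up scale as Serra~\cite{Se} does.
Absorbing an $L^n$ source by a solution of the Monge-Amp\`ere equation is a classical device (see Krylov~\cite[Chapter~2]{K}), and adding a corrector to the test function follows Caffarelli (see \cite[Chapter~8]{CC}).
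The scheme of Section~\ref{sec:holder}, an interior Harnack inequality followed by a barrier, is that of~\cite{LT,DFS1,SS,E2}; as in~\cite{E2}, the barrier has a corner on $T$.
Tangential convolutions already appear in the comparison proofs of~\cite{DFS1,SS}.
The reduction to one-sided normal slopes is in the spirit of Lions-Souganidis~\cite{LS} on junctions, and normal ellipticity plays a related role in the work of Barles-Chasseigne~\cite{BC} on Ventcell conditions.

\subsection{Notation}

Points are written $x = (x',x_n)$, vectors in $T$ are called \emph{horizontal}, and $\Omega^{\pm} = \Omega \cap \{\pm x_n > 0\}$.
Subscripts $\pm$ denote positive and negative parts, and $\|M\|$ is the operator norm.
A function is \emph{piecewise} quadratic (or $C^2$) if it is continuous and has that property on each side, up to $T$.
We collect its first derivatives on $T$ in the vector
\[
J\varphi = (\nabla' \varphi, \, \varphi^{+}_{x_n}, \, -\varphi^{-}_{x_n}) \in \R^{n-1} \times \R \times \R,
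\]
where $\nabla'$ is the gradient in $x'$.
For $\zeta = (p,a,b)$ in this space, we set
\[
\ell_{\zeta}(x) = p \cdot x' + a (x_n)_{+} + b (x_n)_{-}.
\]
Thus $J\ell_{\zeta} = \zeta$, and $\|\ell_{\zeta}\|_{L^{\infty}(B_r)}$ is comparable to $r|\zeta|$.
The extremal operators
\[
\mcal(M) = \Lambda \operatorname{Tr} M_{+} - \tfrac{\lambda}{n} \operatorname{Tr} M_{-}
\qquad \text{ and } \qquad
\tcal(p,a,b) = 2\mu |p| + \Lambda a_{+} - \lambda a_{-} + \Lambda b_{+}
\]
are subadditive and positively homogeneous.
We write $f$ for the function equal to $f^{\pm}$ on $\Omega^{\pm}$.
Sources are always continuous up to $T$ from each side, and on $T$ we let $|f| = \max\{|f^{+}|,|f^{-}|\}$.

\subsection{Outline}
Section~\ref{sec:tools} contains the definitions, the corrector, and the stability lemma.
We prove the H\"older estimate in Section~\ref{sec:holder} and the Liouville theorem in Section~\ref{sec:liouville}.
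Section~\ref{sec:pert} carries out the blow-up and proves Theorems~\ref{thm:const} and~\ref{thm:main}.

\section{Framework and basic tools}
\label{sec:tools}

As in~\cite{E2}, ellipticity means that, for each fixed $x$,
\[
\lambda \|N\| \leq F^{\pm}(M+N) - F^{\pm}(M) \leq \Lambda \|N\| \qquad \text{ for } N \geq 0,
\]
and that, whenever $\eta_n^{\pm} \geq 0$,
\[
\lambda \eta_n^{+} - \Lambda \eta_n^{-} - \mu \tau
\leq G(\xi^{+} + \eta^{+}, \xi^{-} + \eta^{-}) - G(\xi^{+},\xi^{-})
\leq \Lambda \eta_n^{+} - \lambda \eta_n^{-} + \mu \tau,
\]
where $\tau = |(\eta^{+})'| + |(\eta^{-})'|$.

Let $\fcal$ be the set of elliptic operators $F(M)$ with $F(0) = 0$.
Let $\hcal$ be the set of functions $H(p,a,b) = G((p,a), \theta (p,-b))$ with $G$ elliptic and $\theta \in [0,1]$.
For $F \in \fcal$ and $H \in \hcal$ we have
\begin{equation}
\label{eq:ell}
F(M+N) - F(M) \leq \mcal(N), \qquad H(\zeta + \eta) - H(\zeta) \leq \tcal(\eta),
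\end{equation}
as one sees by writing $N = N_{+} - N_{-}$ and by changing $p$, $a$, $b$ one at a time.
In particular, $H$ is Lipschitz and increases in $a$ at rate at least $\lambda$.
Hence
\begin{equation}
\label{eq:zero}
\text{every } \zeta \text{ lies within distance } |H(\zeta)|/\lambda \text{ of a zero of } H.
\end{equation}
For $s > 0$, the two classes are preserved by $F \mapsto s^{-1} F(s \, \cdot)$ and $H \mapsto s^{-1} H(\zeta_0 + s \, \cdot) + c$.
Moreover, $\fcal$ and $\{H \in \hcal \colon H(0) = 0\}$ are compact for locally uniform convergence, by the Arzel\`a-Ascoli theorem for $F$ and $G$ and the compactness of $[0,1]$.

\medskip

With $H(p,a,b,x) = G((p,a), \theta(p,-b), x) - g(x)$, problem~\eqref{eq:main} takes the form
\begin{equation}
\label{eq:H}
\begin{cases}
F^{\pm}(D^2 u, x) = f & \text{ in } \Omega^{\pm},\\
H(Ju, x) = 0 & \text{ on } \Omega \cap T,
\end{cases}
\qquad \text{ where } F^{\pm}(\cdot,x) \in \fcal, \quad H(\cdot,x) \in \hcal.
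\end{equation}

\begin{defn}[Viscosity solution]
A function $u \in C(\Omega)$ is a \emph{subsolution} to~\eqref{eq:H} if, for every piecewise quadratic $P$ and every local maximum point $x_0$ of $u - P$,
\[
F^{\pm}(D^2 P(x_0), x_0) \geq f(x_0) \ \text{ if } x_0 \in \Omega^{\pm}, \qquad H(JP(x_0), x_0) \geq 0 \ \text{ if } x_0 \in T.
\]
\emph{Supersolutions} are defined with minima and the reverse inequalities, and a \emph{solution} is both.
For a constant $\sigma \geq 0$, we write $u \in S^{\star}(f,\sigma)$ if $w = u$ and $w = -u$ both satisfy, in the same sense,
\[
\mcal(D^2 w) \geq -|f| \ \text{ in } \Omega^{\pm}, \qquad \tcal(Jw) \geq -\sigma \ \text{ on } \Omega \cap T.
\]
\end{defn}

By Taylor expansion, piecewise $C^2$ functions may also be used as tests.
By~\eqref{eq:ell}, every solution to~\eqref{eq:H} belongs to $S^{\star}(f, \sup |H(0,\cdot)|)$.

\begin{rem}
\label{rem:strict}
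We will use the following standard modification.
If $u - P$ has a local maximum at $x_0 \in T$, replace $P$ by $P + \vep |x - x_0|^2 + \vep |x_n| - A x_n^2$.
The maximum becomes strict, $JP(x_0)$ changes only by $(0,\vep,\vep)$, and for large $A$ we have $\mcal(D^2 P) < 0$ on both sides of $T$.
\end{rem}

These are the three classical results that we need.
Differential inequalities are meant in the viscosity sense.

\begin{itemize}
\item[(A)] \emph{Krylov-Safonov Harnack inequality} \cite[Theorem~4.3]{CC}.
If $u \geq 0$ and $\mcal(D^2(\pm u)) \geq -|f|$ in $B_r(y)$, with $f$ bounded and continuous, then
\[
\sup_{B_{r/2}(y)} u \leq C \Big( \inf_{B_{r/2}(y)} u + r \|f\|_{L^n(B_r(y))} \Big)
\]
with $C$ universal.
\item[(B)] \emph{Jensen's theorem} \cite[Theorem~5.3]{CC}.
If $F \in \fcal$ and $u$, $v$ are continuous with $F(D^2 u) \geq 0 \geq F(D^2 v)$ in an open set, then $\mcal(D^2(u-v)) \geq 0$ there.
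\item[(C)] \emph{Alexandrov's existence theorem} \cite[Theorem~1.6.2 and Proposition~1.3.4]{G}.
Let $B$ be a ball and let $0 \leq h \in C(\overline{B})$.
There is a convex $w \in C(\overline{B})$, vanishing on $\partial B$, whose subdifferential satisfies $|\partial w(E)| = \int_E h^n$ for all Borel sets $E \subset B$.
It is a viscosity solution to $\det D^2 w = h^n$.
\end{itemize}

\begin{lem}[Corrector]
\label{lem:corr}
Let $f$ be a source on a closed ball $\overline{B}$ of radius $R$, with $\|f\|_{L^n(B)} < \delta$.
Then there is $\psi \in C^{\infty}(\overline{B})$ such that
\[
\mcal(D^2 \psi) \leq -|f| \qquad \text{ and } \qquad |\psi| + |\nabla \psi| \leq C(n,\lambda,R) \, \delta \qquad \text{ in } \overline{B}.
\]
\end{lem}

\begin{proof}
Let $2B$ and $3B$ be the concentric dilates of $B$.
Since $|f|$ is bounded and upper semicontinuous, there is a smooth $h \geq 0$ on $\R^n$ with $h > |f|$ on $\overline{B}$ and $\|h\|_{L^n(3B)} < \delta$.
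Take $w$ from~(C) in $3B$ and let $m = \max |w|$.
If $|q| < m/(6R)$, then $w - q \cdot x$ has an interior minimum, so $q \in \partial w(3B)$.
Hence $|B_1| (m/6R)^n \leq \delta^n$, that is, $m \leq C R \delta$.
By convexity, $w$ has Lipschitz constant at most $m/R$ in $2B$.

The inequality of arithmetic and geometric means gives $\Delta w \geq nh$ in the viscosity sense, and therefore in the sense of distributions.
For small $\vep$, the mollification $w_{\vep}$ is convex in $\overline{B}$, obeys the same bounds there, and satisfies $\Delta w_{\vep} \geq n h_{\vep} \geq n|f|$.
Take $\psi = -w_{\vep}/\lambda$, for which $\mcal(D^2 \psi) = -\Delta w_{\vep}/n$.
\end{proof}

\begin{lem}[Stability]
\label{lem:stab}
Let $v_k$ solve~\eqref{eq:H} with data $F_k^{\pm}$, $H_k$, $f_k$ in $B_{R_k}$, where $R_k \to \infty$.
Suppose that $f_k \to 0$ in $L^n_{\rm loc}$ and that, locally uniformly in all variables,
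\[
v_k \to v, \qquad F_k^{\pm}(M,x) \to F^{\pm}(M), \qquad H_k(\zeta,x) \to H(\zeta),
\]
with $F^{\pm} \in \fcal$ and $H \in \hcal$.
Then $v$ solves
\begin{equation}
\label{eq:entire}
F^{\pm}(D^2 v) = 0 \ \text{ in } \{\pm x_n > 0\}, \qquad H(Jv) = 0 \ \text{ on } T.
\end{equation}
\end{lem}

\begin{proof}
Suppose that the subsolution test fails for some $P$ at $x_0$.
Modify $P$ as in Remark~\ref{rem:strict} if $x_0 \in T$, and add $\vep |x-x_0|^2$ to it otherwise.
We obtain $c > 0$ and a small ball $B$ centered at $x_0$ such that $x_0$ is the only maximum point of $v - P$ on $\overline{B}$, and
\[
F^{\pm}(D^2 P) \leq -c \ \text{ in } B^{\pm}, \qquad H(JP) \leq -c \ \text{ on } B \cap T.
\]
Let $\psi_k$ be correctors for $f_k$ on $\overline{B}$, with $\psi_k \to 0$ in $C^1$.
For large $k$,
\[
F_k^{\pm}(D^2 P + D^2 \psi_k, x) \leq F_k^{\pm}(D^2 P, x) - |f_k| < f_k \ \text{ in } B^{\pm},
\qquad
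H_k(JP + J\psi_k, x) < 0 \ \text{ on } B \cap T.
\]
But $v_k - (P + \psi_k)$ has an interior maximum in $B$ for large $k$, a contradiction.
The supersolution test is symmetric, with $P - \psi_k$ in place of $P + \psi_k$.
\end{proof}

\section{H\"older estimate}
\label{sec:holder}

We carry positivity from the upper phase across the interface with a Hopf barrier that has a convex corner on $T$.

\begin{thm}[$C^{\gamma}$ estimate]
\label{thm:holder}
There are universal $0 < \gamma < 1$ and $C > 0$ such that, if $u \in S^{\star}(f,\sigma)$ in $B_{2R}$, then
\[
R^{\gamma} [u]_{C^{\gamma}(B_R)} \leq C \left( \|u\|_{L^{\infty}(B_{2R})} + R \|f\|_{L^n(B_{2R})} + R \sigma \right).
\]
\end{thm}

\begin{proof}
We claim that there are universal $R_0 > 1$ and $c, \delta \in (0,1)$ such that, for every $y \in \R^n$, if $u \in S^{\star}(f,\sigma)$ and $0 \leq u \leq 1$ in $B_{R_0}(y)$, with $\|f\|_{L^n} + \sigma < \delta$, then
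\[
\osc_{B_{1/4}(y)} u \leq 1 - c.
\]
After rescaling, the claim gives
\[
\osc_{B_{r/(4R_0)}(y)} u \leq (1-c) \osc_{B_r(y)} u + C r \left( \|f\|_{L^n(B_{2R})} + \sigma \right) \qquad \text{ for } y \in B_R, \ r \leq R,
\]
and the theorem follows by the usual iteration \cite[Lemma~8.23]{GT}.

If $|y_n| \geq 1/2$, the claim follows from~(A) in $B_{1/2}(y)$, applied to whichever of $u$ and $1-u$ is at least $1/2$ at $y$.
Otherwise, after a horizontal translation, $|y| < 1/2$ and $B_{1/4}(y) \subset B_1$.

\medskip

Fix $A \geq 1$ with $2\lambda(A+1) \geq 8\mu + 2\Lambda + 1$, and set
\[
d(x) = 5 + 2A (x_n)_{+} - |x - e_n|^2, \qquad z = (A+1) e_n, \qquad \Omega = \{d > 0\} \setminus \overline{B}_{1/2}(z).
\]
Then $B_1 \subset \Omega$ and $d \geq 1$ in $B_1$.
Choose $R_0$ so that $\Omega \cup B_1(z) \subset B_{R_0 - 1}$.
The gradient of $d$ is $-2(x-z)$ above $T$ and $-2(x-e_n)$ below $T$.
Hence $|\nabla d| \geq 1$ in $\Omega^{\pm}$, while on $\Omega \cap T$ we have $|x'| < 2$ and $Jd = (-2x', 2A+2, -2)$.
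With $m = 3n^2 \Lambda/\lambda$, the function $\Phi = e^{md} - 1$ therefore satisfies
\begin{equation}
\label{eq:barrier}
\begin{aligned}
\mcal(-D^2 \Phi) &\leq m e^{md} \left( 2n\Lambda - m\lambda/n \right) < 0 && \text{ in } \Omega^{\pm},\\
\tcal(-J\Phi) &\leq m e^{md} \left( 8\mu - 2\lambda(A+1) + 2\Lambda \right) \leq -1 && \text{ on } \Omega \cap T.
\end{aligned}
\end{equation}

Replacing $u$ by $1-u$ if necessary, assume that $u(z) \geq 1/2$.
By~(A) in $B_1(z)$, there is a universal $c > 0$ such that $u \geq c\Phi$ on $\overline{B}_{1/2}(z)$ for all small $\delta$.
As $\Phi = 0$ on the rest of $\partial \Omega$, we have $u \geq c\Phi$ on $\partial \Omega$.

Let $\psi$ be the corrector for $f$ on $\overline{B}_{R_0-1}$, and let $\varphi = \psi - c\Phi$.
By~\eqref{eq:barrier}, for small $\delta$,
\[
\mcal(D^2 \varphi) < -|f| \ \text{ in } \Omega^{\pm}, \qquad \tcal(J\varphi) \leq C\delta - c < -\sigma \ \text{ on } \Omega \cap T.
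\]
Thus $-u - \varphi$ has no local maximum in $\Omega$.
It is at most $C\delta$ on $\partial \Omega$, and hence also in $\Omega$.
For small $\delta$ we conclude that
\[
u \geq c\Phi - 2C\delta \geq c(e-1) - 2C\delta \geq c \qquad \text{ in } B_1,
\]
which proves the claim.
\end{proof}

\section{Entire solutions of constant-coefficient homogeneous problems}
\label{sec:liouville}

Our goal in this section is to classify the slowly growing solutions to~\eqref{eq:entire}.
We first show that Theorem~\ref{thm:holder} applies to their differences.

\begin{lem}[Differences]
\label{lem:diff}
If $u, v \in C(\R^n)$ solve~\eqref{eq:entire}, then $u - v \in S^{\star}(0,0)$ in $\R^n$.
\end{lem}

\begin{proof}
By~(B) and the symmetry between $u$ and $v$, we only need the subsolution test for $u - v$ on $T$.
Suppose that it fails for some $P$, say at the origin.
By Remark~\ref{rem:strict}, we may assume that, for some $0 < r < 1$, the origin is the only maximum point of $u - v - P$ on $\overline{B}_r$, and
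\begin{equation}
\label{eq:P}
\mcal(D^2 P) < 0 \ \text{ in } B_r^{\pm}, \qquad \tcal(JP) < 0 \ \text{ on } T_r.
\end{equation}

\medskip

\noindent\textbf{Step 1: tangential penalization.}
Let $(\bar{x}, \bar{h}_1, \bar{h}_2)$ maximize
\[
\Psi(x,h_1,h_2) = u(x + h_1) - v(x + h_2) - P(x) - \frac{|h_1|^2 + |h_2|^2}{2\vep}
\]
over $\overline{B}_r \times \overline{T}_1 \times \overline{T}_1$.
As $\vep \to 0$ we have $\bar{h}_1, \bar{h}_2 \to 0$, and then $\bar{x} \to 0$ because the maximum at the origin is strict.
Fix $\vep$ so small that $\bar{x} \in B_r$ and $4\vep \sup_{B_3} (|u| + |v|) < 1$.
Horizontal translates of solutions are solutions, so~(B) and~\eqref{eq:P} force $\bar{x} \in T$.

For $|t| \leq 1$, define the continuous functions
\[
U(t) = \max_{h \in \overline{T}_1} \Big[ u(\bar{x} + h + t e_n) - \frac{|h|^2}{2\vep} \Big],
\qquad
V(t) = \min_{h \in \overline{T}_1} \Big[ v(\bar{x} + h + t e_n) + \frac{|h|^2}{2\vep} \Big].
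\]
By the choice of $\vep$, these extrema are attained only where $|h| < 1$.
For $t = 0$ they are attained at $\bar{h}_1$ and $\bar{h}_2$, respectively.
With $Q(x) = |x' - \bar{x}'|^2/(2\vep)$, the definitions say that
\begin{equation}
\label{eq:UV}
u(x) \leq U(x_n) + Q(x), \qquad v(x) \geq V(x_n) - Q(x) \qquad \text{ for } |x' - \bar{x}'| \leq 1, \ |x_n| \leq 1.
\end{equation}

\medskip

\noindent\textbf{Step 2: normal slopes.}
Let a $C^2$ function $\phi$ touch $U$ from above at $t$, with $0 < |t| < 1$, and let $h$ attain the maximum defining $U(t)$.
By~\eqref{eq:UV}, $\phi(x_n) + Q(x)$ touches $u$ from above at $\bar{x} + h + te_n \notin T$.
The bulk equation gives $\mcal(D^2 Q + \phi''(t) \, e_n \otimes e_n) \geq 0$, whence
\[
\phi''(t) \geq -C_{\vep}, \qquad C_{\vep} := n^2 \Lambda/(\lambda \vep).
\]
Thus $U + C_{\vep} t^2/2$ is convex on $[0,1]$ and on $[-1,0]$, and the limits
\[
a_U = \lim_{t \downarrow 0} \frac{U(t) - U(0)}{t}, \qquad b_U = \lim_{t \downarrow 0} \frac{U(-t) - U(0)}{t}
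\]
exist in $[-\infty,\infty)$.
In the same way, the corresponding limits $a_V$ and $b_V$ exist in $(-\infty,\infty]$.

\medskip

\noindent\textbf{Step 3: the transmission condition.}
Write $JP(\bar{x}) = (p_P, a_P, b_P)$.
The function
\[
U(t) - V(t) - P(\bar{x} + te_n) = \max_{h_1,h_2} \Psi(\bar{x} + te_n, h_1, h_2)
\]
has a local maximum at $t = 0$.
Hence there are real numbers $a$ and $b$ with
\[
a_U \leq a \leq a_V + a_P, \qquad b_U \leq b \leq b_V + b_P.
\]
Differentiating $\Psi(\bar{x} + h, \bar{h}_1 - h, \bar{h}_2 - h)$ in $h \in T$ at $h = 0$, we also get $p_P = (\bar{h}_1 + \bar{h}_2)/\vep$.

By~\eqref{eq:UV}, for every $\tau > 0$ the piecewise quadratic functions
\begin{gather*}
U(0) + Q + (a + \tau)(x_n)_{+} + (b + \tau)(x_n)_{-},\\
V(0) - Q + (a - a_P - \tau)(x_n)_{+} + (b - b_P - \tau)(x_n)_{-}
\end{gather*}
touch $u$ from above at $\bar{x} + \bar{h}_1$ and $v$ from below at $\bar{x} + \bar{h}_2$, respectively.
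Apply the transmission condition to each and let $\tau \downarrow 0$.
With $\zeta = (\bar{h}_1/\vep, a, b)$, the result is $H(\zeta) \geq 0 \geq H(\zeta - JP(\bar{x}))$.
By~\eqref{eq:ell}, $\tcal(JP(\bar{x})) \geq 0$, which contradicts~\eqref{eq:P}.
\end{proof}

\begin{defn}
We call $\alpha \in (0,1)$ a \emph{Liouville exponent} if, for all $F^{\pm} \in \fcal$ and all $H \in \hcal$ with $H(0) = 0$, every solution $u$ to~\eqref{eq:entire} with $u(x) = O(|x|^{1+\alpha})$ at infinity has the form $u(0) + \ell_{\zeta}$.
\end{defn}

\begin{thm}[Liouville theorem]
\label{thm:liouville}
Every $\alpha \in (0,\gamma)$ is a Liouville exponent.
\end{thm}

\begin{proof}
Let $u$ be as in the definition.
Fix a horizontal $h \neq 0$, and set $w = u(\cdot + h) - u$ and $m(R) = \max_{\overline{B}_R} |w|$.
We show that $w$ is constant, and may assume that $w \not\equiv 0$.

There are arbitrarily large $R$ with $m(4R) \leq 16 \, m(R)$, since otherwise $m$ would grow at least quadratically.
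For such $R$, Lemma~\ref{lem:diff} and Theorem~\ref{thm:holder} give
\begin{equation}
\label{eq:w}
[w]_{C^{\gamma}(B_{2R})} \leq C R^{-\gamma} m(R).
\end{equation}
Pick $y \in \overline{B}_R$ with $|w(y)| = m(R)$.
By~\eqref{eq:w}, there is a universal $c \in (0,1)$ such that $w$ has one sign and $|w| \geq m(R)/2$ on $\overline{B}_{cR}(y)$.
With $k = \lfloor cR/|h| \rfloor$, it follows that
\[
\frac{k}{2} \, m(R) \leq \Big| \sum_{i=0}^{k-1} w(y + ih) \Big| = |u(y + kh) - u(y)| = O(R^{1+\alpha}).
\]
Hence $m(R) = O(R^{\alpha})$ along these radii.
Since $\alpha < \gamma$, letting $R \to \infty$ in~\eqref{eq:w} shows that $w$ is constant.

This constant is additive and continuous in $h$, hence linear.
Therefore $u(x) = p \cdot x' + \phi(x_n)$.
By ellipticity, the bulk equations reduce to $\phi'' = 0$ in the viscosity sense on each half-line, so $\phi$ is affine on each of them.
\end{proof}

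\section{Perturbation theory: variable coefficients}
\label{sec:pert}

We first prove an estimate at one point of the interface.
No smallness of the data is required.

\begin{thm}[Pointwise estimate]
\label{thm:point}
Let $\alpha$ be a Liouville exponent and let $u$ solve~\eqref{eq:H} in $B_1$.
Assume that
\begin{gather*}
\|u\|_{L^{\infty}(B_1)} \leq K, \qquad |H(0,0)| \leq K, \qquad \|f\|_{L^n(B_r)} \leq K r^{\alpha} \ \text{ for } r \leq 1,\\
|F^{\pm}(M,x) - F^{\pm}(M,0)| \leq \omega(|x|)(1 + \|M\|), \qquad |H(\zeta,x) - H(\zeta,0)| \leq K |x|^{\alpha} (1 + |\zeta|).
\end{gather*}
Then there is $\zeta$ such that
\[
H(\zeta,0) = 0, \qquad |\zeta| \leq C, \qquad |u(x) - u(0) - \ell_{\zeta}(x)| \leq C |x|^{1+\alpha} \ \text{ in } B_1,
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\mu$, $\alpha$, $\omega$, and $K$.
\end{thm}

\begin{proof}
Subtracting a constant, we assume that $u(0) = 0$ and $|u| \leq 2K$.
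In this proof, the radii $r$ and $s$ range over $\{1, \frac12, \frac14, \ldots\}$.

\medskip

\noindent\textbf{Step 1: best approximations.}
Define
\[
E(r) = r^{-1-\alpha} \min \left\{ \|u - \ell_{\zeta}\|_{L^{\infty}(B_r)} \colon H(\zeta,0) = 0 \right\},
\]
and let $\zeta(r)$ be a minimizer.
By~\eqref{eq:zero} there is a competitor with $|\zeta| \leq K/\lambda$, so
\begin{equation}
\label{eq:crude}
E(r) \leq C r^{-1-\alpha}, \qquad |\zeta(r)| \leq C/r.
\end{equation}
Comparing two consecutive minimizers on $B_{s/2}$ gives $|\zeta(s) - \zeta(s/2)| \leq C (E(s) + E(s/2)) s^{\alpha}$.
Summing a geometric series, we see that if $E(s) \leq \Theta$ for all $s \geq r$, then
\begin{equation}
\label{eq:sum}
|\zeta(s) - \zeta(r)| \leq C \Theta s^{\alpha}, \qquad \|u - \ell_{\zeta(r)}\|_{L^{\infty}(B_s)} \leq C \Theta s^{1+\alpha} \qquad \text{ for all } s \geq r.
\end{equation}
It therefore suffices to prove that $\sup_r E(r) \leq C$, since then $\zeta = \lim_{r \to 0} \zeta(r)$ exists and has the required properties.

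\medskip

\noindent\textbf{Step 2: blow-up.}
If there is no such bound, we can find solutions $u_k$, with data $F_k^{\pm}$, $H_k$, $f_k$ as in the statement, for which $\sup_r E_k(r) > k$.
Let $r_k$ be the largest radius with $E_k(r_k) > k$, and set
\[
\Theta_k = E_k(r_k), \qquad \zeta_k = \zeta_k(r_k), \qquad t_k = \Theta_k r_k^{\alpha}, \qquad v_k(x) = \frac{(u_k - \ell_{\zeta_k})(r_k x)}{r_k t_k}.
\]
Then $\Theta_k \to \infty$, and $r_k \to 0$ by~\eqref{eq:crude}.
Moreover, \eqref{eq:sum} holds with $r = r_k$ and $\Theta = \Theta_k$.
Its second inequality gives
\begin{equation}
\label{eq:growth}
\|v_k\|_{L^{\infty}(B_R)} \leq C R^{1+\alpha} \qquad \text{ for } 1 \leq R \leq 1/r_k.
\end{equation}
Its first inequality and~\eqref{eq:crude} give $|\zeta_k| \leq C/s + C \Theta_k s^{\alpha}$ for each fixed $s$ and large $k$.
Since $s$ is arbitrary, $|\zeta_k|/\Theta_k \to 0$.

The function $v_k$ solves~\eqref{eq:H} in $B_{1/r_k}$ with data
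\[
\widetilde{F}_k^{\pm}(M,x) = \frac{r_k}{t_k} F_k^{\pm}\Big( \frac{t_k}{r_k} M, r_k x \Big), \qquad
\widetilde{H}_k(\zeta,x) = \frac{H_k(\zeta_k + t_k \zeta, r_k x)}{t_k}, \qquad
\widetilde{f}_k(x) = \frac{r_k}{t_k} f_k(r_k x).
\]
We have $\widetilde{H}_k(0,0) = 0$ and, since $r_k \leq t_k$,
\begin{align*}
|\widetilde{F}_k^{\pm}(M,x) - \widetilde{F}_k^{\pm}(M,0)| &\leq \omega(r_k |x|) (1 + \|M\|),\\
|\widetilde{H}_k(\zeta,x) - \widetilde{H}_k(\zeta,0)| &\leq K |x|^{\alpha} \big( (1 + |\zeta_k|)/\Theta_k + r_k^{\alpha} |\zeta| \big),\\
\|\widetilde{f}_k\|_{L^n(B_R)} &\leq K R^{\alpha}/\Theta_k.
\end{align*}
All three right-hand sides tend to zero locally uniformly.

\medskip

\noindent\textbf{Step 3: the limit.}
By these bounds, \eqref{eq:growth}, and Theorem~\ref{thm:holder}, the functions $v_k$ are bounded and equicontinuous on every ball.
Along a subsequence, $v_k$, $\widetilde{F}_k^{\pm}(\cdot,0)$, and $\widetilde{H}_k(\cdot,0)$ converge locally uniformly to some $v$, $F_{\infty}^{\pm} \in \fcal$, and $H_{\infty} \in \hcal$, with $v(0) = 0$ and $H_{\infty}(0) = 0$.
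By Lemma~\ref{lem:stab}, $v$ solves~\eqref{eq:entire} for these operators.
Since $\alpha$ is a Liouville exponent, \eqref{eq:growth} implies that $v = \ell_{\eta}$ for some $\eta$.
Using $v$ as its own test function, we find $H_{\infty}(\eta) = 0$.

By~\eqref{eq:zero}, there are $\eta_k \to \eta$ with $\widetilde{H}_k(\eta_k,0) = 0$.
Then $\zeta_k + t_k \eta_k$ is a competitor in the definition of $E_k(r_k)$, which means that
\[
\|v_k - \ell_{\eta_k}\|_{L^{\infty}(B_1)} \geq 1.
\]
This is impossible, because $v_k$ and $\ell_{\eta_k}$ both converge uniformly to $\ell_{\eta}$ in $B_1$.
\end{proof}

\begin{rem}[Interior points]
\label{rem:interior}
Theorem~\ref{thm:point} also applies to a solution of a single equation $F(D^2 u, x) = f$ in all of $B_1$, and then $\ell_{\zeta}$ is linear.
Indeed, take $F^{\pm} = F$ and $H(p,a,b) = \lambda(a+b)$.
This $H$ belongs to $\hcal$, and $H(\zeta) = 0$ exactly when $\ell_{\zeta}$ is linear.
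To check the transmission condition, let $P$ touch $u$ from above at $x_0 \in T$, with $JP(x_0) = (p,a,b)$.
Then
\[
P(x) = P(x',0) + \tfrac{a-b}{2} x_n + \left( \tfrac{a+b}{2} + O(|x - x_0|) \right) |x_n|.
\]
If $a + b < 0$, the polynomial $P(x',0) + \frac{a-b}{2} x_n - A x_n^2$ touches $u$ from above at $x_0$ for every $A$, and this violates the equation for large $A$.
The test from below is symmetric.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:main}]
In Steps 1--3 we prove the conclusions of Theorem~\ref{thm:main} for every Liouville exponent $\alpha$.

Let $N$ be the sum in parentheses in~\eqref{eq:est}.
We may assume that $0 < N < \infty$: if $N = 0$ then $u = 0$, and if $N = \infty$ the local assertions follow by considering the dilations $u(\tau x)/\tau$ with $\tau < 1$.
Replace $u$, $f$, $g$, $\kappa$ by their quotients by $N$, and the operators by $N^{-1} F^{\pm}(NM,x)$ and $N^{-1} G(N\xi^{+}, N\xi^{-}, x)$.
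This reduces us to $N = 1$, with the same $\omega$ and $K$.
In the form~\eqref{eq:H}, we then have
\[
|H(0,x)| \leq 1, \qquad |H(\zeta,x) - H(\zeta,y)| \leq (2K+1) |x-y|^{\alpha} (1 + |\zeta|).
\]

Fix $\rho \in [\frac12,1)$, let $r_0 = 1 - \rho$, and allow constants to depend on $\rho$.
We treat $u^{+}$; the argument for $u^{-}$ is the same.
We claim that for each $y \in \overline{B}_{\rho}^{+}$ there is an affine function $L_y$ with
\begin{equation}
\label{eq:taylor}
|\nabla L_y| \leq C, \qquad |u(x) - L_y(x)| \leq C |x-y|^{1+\alpha} \quad \text{ for } x \in B_1^{+} \cup T_1.
\end{equation}

\medskip

\noindent\textbf{Step 1: points on the interface.}
For $y \in T$, apply Theorem~\ref{thm:point} to $u(y + r_0 x)/r_0$.
This gives~\eqref{eq:taylor} for $|x - y| < r_0$, and for the remaining $x$ it follows from $|u| \leq 1$.
The theorem also shows that $Ju(y)$ exists and that $H(Ju(y),y) = 0$, which is the classical transmission condition.

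\medskip

\noindent\textbf{Step 2: points off the interface.}
For $y_n > 0$, let $\bar{y} = (y',0)$ and $r = r_0 y_n$, so that $B_r(y) \subset B_1^{+}$.
By Step~1, the function $v(x) = r^{-1-\alpha} (u - L_{\bar{y}})(y + rx)$ satisfies $|v| \leq C$ in $B_1$.
It solves
\[
r^{1-\alpha} F^{+}(r^{\alpha-1} D^2 v, y + rx) = r^{1-\alpha} f^{+}(y + rx) \qquad \text{ in } B_1.
\]
This operator still has modulus $\omega$, and the source has $L^n(B_s)$ norm at most $s^{\alpha}$ for $s \leq 1$.
By Remark~\ref{rem:interior}, there is $q \in \R^n$ with $|q| \leq C$ and $|v(x) - v(0) - q \cdot x| \leq C|x|^{1+\alpha}$ in $B_1$.
Hence
\[
L_y(x) = L_{\bar{y}}(x) + r^{1+\alpha} v(0) + r^{\alpha} q \cdot (x - y)
\]
satisfies~\eqref{eq:taylor} for $|x-y| < r$.
If $|x - y| \geq r$, then $|x - \bar{y}| \leq C|x-y|$ and $|L_y(x) - L_{\bar{y}}(x)| \leq C|x-y|^{1+\alpha}$, so~\eqref{eq:taylor} follows from Step~1.

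\medskip

\noindent\textbf{Step 3: the gradient estimate.}
By~\eqref{eq:taylor}, $u^{+}$ is differentiable at each $y \in \overline{B}_{\rho}^{+}$, with gradient $\nabla L_y$.
Given distinct $y, z \in \overline{B}_{\rho}^{+}$, let $s = r_0 |y-z|/4$.
The ball $B_s(y + se_n)$ lies in $B_1^{+}$, and $|L_y - L_z| \leq C s^{1+\alpha}$ on it.
Therefore $|\nabla L_y - \nabla L_z| \leq C |y-z|^{\alpha}$.
The choice $\rho = \frac12$ gives~\eqref{eq:est}, and arbitrary $\rho < 1$ gives the local regularity.

\medskip

\noindent\textbf{Step 4: the exponents.}
By Theorem~\ref{thm:liouville}, Steps 1--3 apply with $\alpha = \gamma/2$.
For constant coefficients, use them with the operators $F^{\pm} - F^{\pm}(0)$, the sources $-F^{\pm}(0)$, and $\omega = K = \kappa = 0$.
This proves Theorem~\ref{thm:const}.

Finally, let $\overline{\alpha}$ be any exponent for which Theorem~\ref{thm:const} holds, and let $0 < \alpha < \overline{\alpha}$.
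Let $u$ solve~\eqref{eq:entire}, with $H(0) = 0$ and $u(x) = O(|x|^{1+\alpha})$.
Applying Theorem~\ref{thm:const} to $R^{-1-\alpha} u(Rx)$ gives
\[
[\nabla u^{\pm}]_{C^{\overline{\alpha}}(B_{R/2}^{\pm})} = O(R^{\alpha - \overline{\alpha}}) \qquad \text{ as } R \to \infty,
\]
so $u^{\pm}$ are affine.
Thus $\alpha$ is a Liouville exponent, and Steps 1--3 prove Theorem~\ref{thm:main}.
\end{proof}

\end{document}
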